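\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Adding points to configurations on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $m$ distinct unlabeled points of a closed manifold $M$, can one choose $k$ further points so that they depend continuously on the given ones? This is the unordered section problem of Fadell and Neuwirth, which has been studied mainly for surfaces. We solve it for every orientable $M$ of dimension $d\ge 3$ and every $m\ge\max(d+1,\chi(M))$: the points can be chosen if and only if $\chi(M)=0$ and $m$ divides $k$. For spheres of dimension at least $3$ we solve it for all $m$ and $k$. In particular, no points at all can be added to five or more points of $S^4, S^6,\ldots$, in contrast with $S^2$. Our starting point is the comparison of cup squares along a finite covering in the Hopf invariant argument of Karasev and Landweber.
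\end{abstract}

\maketitle

\section{Introduction}

We first recall the spaces that occur in the section problem of E.~Fadell and L.~Neuwirth~\cite{fn1962} and in its unordered version, studied by D.~L.~Gon\c{c}alves and J.~Guaschi~\cite{gg2005}. Throughout, $M$ is a closed connected smooth manifold of dimension $d$, and $m,k$ are positive integers.

\begin{defn}
Let $F_m(M)\subset M^m$ be the space of $m$-tuples of distinct points, and put
$$
B_m(M)=F_m(M)/\Sigma_m,\qquad B_{m,k}(M)=F_{m+k}(M)/(\Sigma_m\times\Sigma_k).
$$
\end{defn}

\begin{defn}
We say that \emph{$k$ points can be added to $m$ points on $M$} if the fibration $B_{m,k}(M)\to B_m(M)$, which forgets the last $k$ points, has a continuous section.
\end{defn}

For surfaces this is a question about braid groups. Gon\c{c}alves and Guaschi~\cite{gg2005} proved that $k$ points can be added to three points on $S^2$ exactly when $k\equiv 0,2\pmod 3$, and they found necessary congruences for larger $m$. L.~Chen and N.~Salter~\cite{cs2020} showed that for $m\ge 6$ the condition on $S^2$ is $m(m-1)(m-2)\mid k$. Other surfaces are treated by Chen~\cite{chen2021}. The results we know of in higher dimensions concern one new point. Closed balls are studied by Chen, N.~Gadish and J.~Lanier~\cite{cgl2020}. In their work on symmetric topological complexity, R.~Karasev and P.~Landweber~\cite[Corollary~1.14]{kl2012} show, for many pairs $(m,d)$, that one point cannot be added to $m$ points on $S^d$. These results leave the general problem open:

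\begin{ques}
\label{main-ques}
Let $d\ge 3$. For which $m$ and $k$ can $k$ points be added to $m$ points on $M$?
\end{ques}

A nowhere zero vector field lets us put the same number of new points next to each old one. Our first theorem says that, for large $m$, sections exist only when this construction is available.

\begin{thm}
\label{general}
Let $M$ be orientable, $d\ge 3$, and $m\ge\max(d+1,\chi(M))$. Then $k$ points can be added to $m$ points on $M$ if and only if $\chi(M)=0$ and $m\mid k$.
\end{thm}

For spheres we need no restriction on $m$:

\begin{thm}
\label{odd-spheres}
If $d\ge 3$ is odd, then $k$ points can be added to $m$ points on $S^d$ if and only if $m\mid k$.
\end{thm}

\begin{thm}
\label{even-spheres}
If $d\ge 4$ is even, then $k$ points can be added to $m$ points on $S^d$ in the following cases and in no others:
\begin{itemize}
\item $m=1$ and $k=1$;
\item $m=3$ and $3\mid k$;
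\item $m=3$, $d=6$ and $k\equiv 2\pmod 3$;
\item $m=4$ and $24\mid k$.
\end{itemize}
\end{thm}

\begin{rem}
Thus the sections that exist on $S^2$ for all $m\ge 5$ have no analogue on higher even spheres, however large $k$ is allowed to be. The case $m=d=4$ also shows that $d+1$ cannot be replaced by $d$ in Theorem~\ref{general}.
\end{rem}

\begin{rem}
The idea we take from~\cite{kl2012} is the following. A point that depends symmetrically on a regular polygon gives a map from a quotient of a Stiefel manifold to the sphere. In the mapping cone, the square of the Thom class is prescribed by the Euler class, and this can be incompatible with passing to the quotient. We use this argument for $m=3$, adding Adams operations to it, and we use the same Stiefel quotients for $m=4$. For a general manifold we keep its core: a square prescribed by the Euler class is pushed down a finite covering, namely the covering formed by the new points.

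Two other ingredients have precedents in dimension $2$. Pulling back the diagonal class is the method of~\cite{chen2021} for surfaces of higher genus, and a condition of the form $(m-\chi)\mid k$ was found for surfaces by S.~Makri. Lemma~\ref{center} below is a homological analogue of the theorem in~\cite{chen2021} that a point added to an ordered configuration on $S^2$ stays, up to homotopy, near one of the old points.
\end{rem}

The nonexistence of sections can be read as a coincidence theorem:

\begin{cor}
Let $M$ and $m$ be as in Theorem~\ref{general}, and suppose that $\chi(M)\ne 0$ or $m\nmid k$. Then for every continuous map $f:B_m(M)\to B_k(M)$ there is a configuration $x$ that has a point in common with $f(x)$.
\end{cor}

\begin{proof}
Otherwise $x\mapsto (x,f(x))$ would be a section.
\end{proof}

Section~\ref{reduction-sec} restates Question~\ref{main-ques} in terms of a finite covering, and Section~\ref{construction-sec} constructs all the sections we need. Section~\ref{square-sec} treats manifolds that are not rational homology spheres. Sections~\ref{linking-sec} and~\ref{even-sec} treat rational homology spheres, and Theorem~\ref{general} is deduced in Section~\ref{general-sec}. Sections~\ref{three-sec} and~\ref{four-sec} deal with three and four points on an even sphere, and Section~\ref{spheres-sec} proves the theorems on spheres. The cases we leave open are listed in Section~\ref{remarks-sec}.

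\section{Reduction of Question~\ref{main-ques}}
\label{reduction-sec}

From now on $M$ is oriented and $d\ge 3$. We write $[m]=\{1,\ldots,m\}$. A section assigns to each $x\in F_m(M)$ a set $s(x)$ of $k$ new points, which does not depend on the order of $x_1,\ldots,x_m$. Put
$$
E=\{(x,y)\in F_m(M)\times M : y\in s(x)\}\subset F_{m+1}(M).
$$
The projection $\rho:E\to F_m(M)$ is a $\Sigma_m$-equivariant covering with $k$ sheets.

Fix an oriented chart $\R^d\subset M$. The spaces $F_m(\R^d)$ and $F_m(S^d)$ are simply connected, because $d\ge 3$. The covering is trivial over them, and we obtain:

\begin{lem}
\label{sheets}
Over $F_m(\R^d)$, and over all of $F_m(M)$ if $M=S^d$, the new points are given by continuous maps $y_a$ to $M$. They are indexed by a $\Sigma_m$-set $A$ with $k$ elements, and $y_{\sigma a}(\sigma x)=y_a(x)$ for $\sigma\in\Sigma_m$.
\end{lem}

We call the elements of $A$ \emph{sheets}.

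The space $F_N(M)$ is the complement in $M^N$ of the diagonals $\{x_p=x_q\}$. These are connected cooriented submanifolds of codimension $d$ which meet each other in codimension $2d$. Hence $H_r(M^N,F_N(M))$ vanishes for $r<d$, and for $r=d$ it is free with one generator for each pair $\{p,q\}$. The boundary of this generator is the class $t_{pq}\in H_{d-1}(F_N(M))$ of a small sphere along which $x_p$ moves around $x_q$. We have $t_{qp}=(-1)^dt_{pq}$. Let $\Delta_{pq}\in H^d(M^N)$ be the class dual to the diagonal. The exact sequence of the pair gives:

\begin{lem}
\label{restriction}
The restriction $H^r(M^N;\Z)\to H^r(F_N(M);\Z)$ is bijective for $r\le d-2$. With rational coefficients, its kernel for $r=d$ is spanned by the classes $\Delta_{pq}$, $p<q$. If these are linearly independent, then it is rationally bijective for $r=d-1$.
\end{lem}

We denote a generator of $H^d(S^d;\Z)$ by $\alpha$. Two maps to $S^d$ that nowhere coincide are homotopic after one of them is composed with the antipodal map. For three maps we have more:

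\begin{lem}
\label{three-maps}
Let $d$ be even. If no two of the maps $f,f',f'':Z\to S^d$ coincide at any point, then $2f^*\alpha=0$.
\end{lem}

\begin{proof}
Project $f'(z)$ and $f''(z)$ stereographically from $f(z)$ to the tangent space $f(z)^\perp$. Their difference is a nowhere zero section of $f^*TS^d$. The Euler class of this bundle is $\pm 2f^*\alpha$.
\end{proof}

\section{Constructions of sections}
\label{construction-sec}

Below, $\varepsilon$ is a sufficiently small positive continuous function on $B_m(M)$, and $j$ is a positive integer.

\begin{lem}
\label{field}
If $\chi(M)=0$, then $jm$ points can be added to $m$ points on $M$.
\end{lem}

\begin{proof}
Choose a Riemannian metric and a unit vector field $v$. Add the points $\exp_{x_i}(l\varepsilon v)$ for $i\in[m]$ and $l\in[j]$.
\end{proof}

\begin{lem}
\label{sphere-sections}
Sections exist in all the cases listed in Theorem~\ref{even-spheres}.
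\end{lem}

\begin{proof}
To one point we add its antipode.

Three points of $S^d$ lie on a unique circle and cut it into three arcs. Placing $j$ equally spaced points inside each arc gives $k=3j$. If $d=6$, let $e_1,e_2$ be an orthonormal pair parallel to the plane of the circle. Their cross product $e_1\times e_2\in\R^7$ is a unit normal to this plane, well defined up to sign. The line in this direction through the center of the circle meets $S^6$ in two points off the circle. This gives $k=2$ and $k=3j+2$.

Let $m=4$. Project three of the points stereographically from the fourth point $x_i$ to $T_{x_i}S^d$. For each of the six orderings $(p,q,r)$ of their images put
$$
v_{pqr}=\frac{|p-r|}{|p-r|+|q-r|}\cdot\frac{p-q}{|p-q|}.
$$
These vectors have lengths in $(0,1)$, and we claim that they are distinct. Two of them can have the same direction only if the three images lie on a line. Suppose that they do, with consecutive gaps $s$ and $t$. The three vectors pointing in one direction have lengths
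$$
\frac{t}{s+2t}<\frac{t}{s+t}<\frac{s+t}{2s+t},
$$
and the three opposite vectors have the complementary lengths. This proves the claim. Lengthen each vector by $0,1,\ldots,j-1$, multiply by $\varepsilon$, and apply $\exp_{x_i}$. We get $6j$ new points near each $x_i$, so $k=24j$.
\end{proof}

\section{The square of the class of the new points}
\label{square-sec}

In this section cohomology is rational unless stated otherwise. We put $\chi=\chi(M)$ and $\eta=(-1)^d$.

\begin{lem}
\label{square}
Suppose that $M$ is not a rational homology sphere, that $m\ge d+1$, and that $k$ points can be added to $m$ points on $M$. Then there is an integer $a$ such that
$$
k=a(m-\chi)\qquad\text{and}\qquad \chi\, a(a+1)=0.
$$
\end{lem}

\begin{proof}
Let $\omega\in H^d(M)$ be the orientation class. Write the diagonal class as
$$
\Delta=\sum_s u_s\times v_s=1\times\omega+\eta\,\omega\times 1+\Delta',
$$
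where $(u_s)$ and $(v_s)$ are homogeneous bases of $H^*(M)$, dual up to signs. Then $\sum_s u_sv_s=\chi\omega$; see~\cite[Section~11]{ms1974}. We call the degrees strictly between $0$ and $d$ \emph{intermediate}. A primed sum runs over the $u_s$ of intermediate degree, so $\Delta'=\sum' u_s\times v_s$. By hypothesis $\Delta'\ne 0$.

For $u\in H^*(M)$ let $u^{(i)}$ be its pullback under $x_i$. Decompose $H^*(M^m)=\bigoplus_{S\subset[m]}H_S$, where $H_S$ is spanned by the products having positive degree exactly in the factors from $S$. The component of $\Delta_{jl}$ in $H_{\{j,l\}}$ is nonzero. So the classes $\Delta_{jl}$, $j<l$, are independent, and $\sum_j\omega^{(j)}$ is not in their span. By Lemma~\ref{restriction} we may identify $H^r(F_m(M))$ with $H^r(M^m)$ for $r<d$.

Let $y:E\to M$ be the new point, and let $\rho_!$ be the transfer. Put
$$
P(u)=\rho_!\,y^*u\in H^*(F_m(M)).
$$
These classes are $\Sigma_m$-invariant, and $P(1)=k$. Since $y$ never equals $x_i$, the pullback of $\Delta$ under $(y,x_i)$ vanishes. Applying $\rho_!$ gives, for every $i$,
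\begin{equation}
\label{linear}
\sum_sP(u_s)\,v_s^{(i)}=0\quad\text{in } H^d(F_m(M)).
\end{equation}
All terms other than $\eta P(\omega)$ come from $H^d(M^m)$, so $P(\omega)$ does too. Choose an invariant representative for it. Then the left side of \eqref{linear}, computed in $H^d(M^m)$, is a linear combination of the $\Delta_{jl}$. We solve for $P$ one component at a time.

\emph{The top class.} Consider the component of $P(\omega)$ in $H_S$, where $2\le|S|\le d$. Since $m>d$, we can use \eqref{linear} with $i\notin S$, and then no other term of the left side contributes to $H_S$. So this component is zero if $|S|\ge 3$, and it is a multiple of $\Delta'$ if $|S|=2$. After changing the representative, we may therefore assume that $P(\omega)=b\sum_j\omega^{(j)}$.

\emph{The intermediate classes.} Let $S$ be a largest set such that some intermediate $P(u_s)$ has a nonzero component $P_S(u_s)$ in $H_S$. Suppose that $|S|\ge 2$, and take $i\notin S$. The component of \eqref{linear} in $H_{S\cup\{i\}}$ reads $\sum' P_S(u_s)v_s^{(i)}=0$. This is impossible, since the $v_s$ are independent. Hence $P(u)=\sum_jf(u)^{(j)}$ in the intermediate degrees, for some linear map $f$.

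The components of \eqref{linear} in $H_{\{j,l\}}$ now show that the only diagonals that occur are the $\Delta_{ji}$, $j\ne i$. They all have the same coefficient $a$, and $f$ is multiplication by $a$. The component in $H_{\{j\}}$, $j\neq i$, gives $b=a$. The component in $H_{\{i\}}$ gives
$$
k+\eta a+a(\chi-1-\eta)=a(m-1),
$$
that is, $k=a(m-\chi)$. We have also shown that $P(u)=a\sum_ju^{(j)}$ for every $u$ of positive degree.

By Poincar\'e duality, $H^r(M)\ne0$ for some $r$ with $1\le r\le d/2$, and such an $r$ is at most $d-2$. In this degree $P$ takes $H^r(M;\Z)$ to $H^r(M^m;\Z)$, by Lemma~\ref{restriction}. Applying it to a class that is indivisible modulo torsion shows that $a$ is an integer.

\emph{The square.} If $d$ is odd, then $\chi=0$ and we are done. Let $d$ be even. The fiber product of $E$ with itself over $F_m(M)$ is the disjoint union of the diagonal copy of $E$ and a part on which the two new points $y,y'$ differ. The class $(y,y')^*\Delta$ vanishes on the second part. On the first part it is the Euler class $\chi\,y^*\omega$. Transferring to $F_m(M)$, we obtain
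\begin{equation}
\label{quadratic}
\sum_sP(u_s)P(v_s)=\chi P(\omega).
\end{equation}
Put $\Omega=\sum_j\omega^{(j)}$, which is nonzero in $H^d(F_m(M))$. In this group $\sum' u_s^{(j)}v_s^{(l)}$ equals $-\omega^{(j)}-\omega^{(l)}$ for $j\ne l$, and it equals $(\chi-2)\omega^{(j)}$ for $j=l$. So the left side of \eqref{quadratic} is
$$
\bigl(2ka+a^2(\chi-2)-2a^2(m-1)\bigr)\Omega=-a^2\chi\,\Omega,
$$
where we used $k=a(m-\chi)$. The right side is $a\chi\,\Omega$. Hence $\chi a(a+1)=0$.
\end{proof}

\section{Linking numbers in rational homology spheres}
\label{linking-sec}

In this section and the next, $M$ is a rational homology sphere. The fundamental classes of the factors span $H_d(M^N;\Q)$, and $H_{d-1}(M^N;\Q)=0$. Hence $H_{d-1}(F_N(M);\Q)$ is generated by the classes $t_{pq}=(-1)^dt_{qp}$, with defining relations
\begin{equation}
\label{relations}
\sum_{q\ne p}t_{pq}=0\qquad\text{for each } p.
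\end{equation}
Every spherical class is an \emph{integer} combination of the $t_{pq}$. Indeed, its image in $H_{d-1}(M^N;\Z)$ is a sum of classes coming from the factors, and $H_{d-1}(M;\Z)\cong H^1(M;\Z)=0$.

Let $W$ be the space of functions $[m]\to\Q$ modulo constants. Let $\delta_i\in W$ be the class of the characteristic function of $i$. Label the points of $F_{m+1}(M)$ by $1,\ldots,m$ and $y$. For $m\ge3$, the presentation \eqref{relations} identifies the kernel of $H_{d-1}(F_{m+1}(M);\Q)\to H_{d-1}(F_m(M);\Q)$ with $W$, by $\xi\mapsto\sum_l\xi(l)t_{yl}$.

Represent $t_{ij}$ by a sphere in $F_m(\R^d)$. A sheet $a$ lifts this sphere to $F_{m+1}(M)$, and the class of the lift has the form
\begin{equation}
\label{xi}
t_{ij}+\sum_l\xi^a_{ij}(l)\,t_{yl},\qquad \xi^a_{ij}\in W.
\end{equation}

\begin{lem}
\label{odd-rational}
Let $d$ be odd and $m\ge 3$. If $k$ points can be added to $m$ points on $M$, then $m\mid k$.
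\end{lem}

\begin{proof}
We first check that the differences of the values of $\xi^a_{ij}$ are integers. Write \eqref{xi} as an integer combination of the $t_{pq}$. Its part not involving $y$ differs from $t_{ij}$ by $\sum_{p<q}(u_p-u_q)t_{pq}$, for some numbers $u_p$ with integer differences. By \eqref{relations}, this sum equals $\sum_pu_pt_{yp}$ in $F_{m+1}(M)$, as required.

Put $\xi_{ij}=\sum_a\xi_{ij}^a$. These functions are permuted by $\Sigma_m$, and $\xi_{ji}=-\xi_{ij}$. Hence $\xi_{ij}=c(\delta_i-\delta_j)$ for an integer $c$ independent of $i$ and $j$. The transfer of $\rho$, followed by the inclusion $E\subset F_{m+1}(M)$, takes $t_{ij}$ to $kt_{ij}+\sum_l\xi_{ij}(l)t_{yl}$. The sum $\sum_{j\in[m]\setminus\{i\}}t_{ij}$ is zero in $F_m(M)$ and equals $t_{yi}$ in $F_{m+1}(M)$. Therefore
$$
0=k\delta_i+\sum_{j\ne i}\xi_{ij}=(k+cm)\delta_i,
$$
and $k=-cm$.
\end{proof}

Now let $d$ be even, so that $t_e$ and $\xi^a_e$ depend only on the unordered pair $e\subset[m]$. In this case a linear relation holds for each sheet separately.

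\begin{lem}
\label{sheet-relation}
If $d$ is even and $m\ge3$, then $\sum_{j\ne i}\xi^a_{ij}=\delta_i$ for every sheet $a$ and every $i\in[m]$.
\end{lem}

\begin{proof}
In $F_{m+1}(M)$ we have $\sum_{j\in[m]\setminus\{i\}}t_{ij}=-t_{yi}$. So it suffices to show that the lifts of the $t_{ij}$, $j\ne i$, to the sheet $a$ have sum zero in $H_{d-1}(E;\Q)$. For simply connected $M$ the covering is trivial, and this is \eqref{relations}.

In general $\pi_1(F_m(M))=\pi_1(M)^m$. So each component of $E$ is covered by the preimage $F'$ of $F_m(M)$ in $(M')^m$, where $M'\to M$ is a connected finite regular covering, with group $\Gamma$. It suffices to prove the relation in $F'$. This space is the complement of the submanifolds $\{x_i=gx_j\}$, $g\in\Gamma$, $i\ne j$, which give classes $t^g_{ij}$. After a deck transformation, the lifts in question are the $t^1_{ij}$.

Every $d$-cycle in $(M')^m$ gives a relation among these classes, whose coefficients are its intersection numbers with the submanifolds. The $i$-th factor gives $\sum_{j\ne i}\sum_gt^g_{ij}=0$. Cycles $z,z'$ of complementary intermediate dimensions, placed in the factors $i$ and $j$, give $\sum_g\langle z,gz'\rangle t^g_{ij}=0$.

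Since $\Gamma$ acts freely and $\chi(M)=2$, the alternating sum of the representations $H_r(M';\Q)$ is twice the regular representation. So every nontrivial irreducible representation occurs in an intermediate degree. The matrix coefficients $g\mapsto\langle z,gz'\rangle$ therefore span all functions on $\Gamma$ with sum zero. It follows that $t^g_{ij}$ does not depend on $g$, and then $\sum_{j\ne i}t^1_{ij}=0$.
\end{proof}

\section{Five or more points on an even rational homology sphere}
\label{even-sec}

Here $d\ge 4$ is even. For a class $T=\sum\gamma_{pq}t_{pq}\in H_{d-1}(F_N(M);\Q)$, with the sum taken over unordered pairs, and for four labels $p,q,r,s$, put
$$
\langle pqrs\rangle(T)=(\gamma_{pq}+\gamma_{rs},\ \gamma_{pr}+\gamma_{qs},\ \gamma_{ps}+\gamma_{qr})\in\Q^3/\Q(1,1,1).
$$
By \eqref{relations} this is well defined, and it describes the image of $T$ in the two-dimensional space $H_{d-1}(F_4(M);\Q)$. If $T$ is spherical, the three coordinates have integer differences.

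\begin{lem}
\label{torus}
If $T$ and $T'$ are the classes of the two factors under a map $S^{d-1}\times S^{d-1}\to F_N(M)$, then $\langle pqrs\rangle(T)$ and $\langle pqrs\rangle(T')$ are linearly dependent.
\end{lem}

\begin{proof}
We use the fibrations that forget a point. Their fibers are punctured copies of $M$, and the monodromy is trivial on rational homology. The space $F_2(M)$ has the rational homology of $S^d$. The fiber of $F_3(M)\to F_2(M)$ has that of $S^{d-1}$, and $H_{d-1}(F_3(M);\Q)=0$ by \eqref{relations}. So $F_3(M)$ has the rational homology of $S^{2d-1}$. The fiber of $F_4(M)\to F_3(M)$ has rational homology only in degrees $0$ and $d-1$. Hence $H^{2d-2}(F_4(M);\Q)=0$.

If the two classes were independent, two classes in $H^{d-1}(F_4(M);\Q)$ would have a nonzero cup product on $S^{d-1}\times S^{d-1}$. This is impossible.
\end{proof}

If the pairs $e,f\subset[m]$ are disjoint, then $t_e$ and $t_f$ are the factors of such a product of spheres in $F_m(\R^d)$. So Lemma~\ref{torus} applies to their lifts. We first show that each sheet stays, homologically, near one old point.

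\begin{lem}
\label{center}
Let $m\ge 5$. For every sheet $a$ there are $r\in[m]$ and integers $w_a(f)$, indexed by the pairs $f\not\ni r$, such that
$$
\xi^a_f=-w_a(f)\,\delta_r\qquad\text{and}\qquad \sum_fw_a(f)=1.
$$
\end{lem}

\begin{proof}
We omit the superscript $a$. Since $m\ge5$, any four of the $\delta_i$ are independent. Let $W_e\subset W$ be spanned by the $\delta_i$ with $i\in e$. For disjoint pairs $e=\{i,j\}$ and $f=\{p,q\}$ we claim that, in $\Lambda^2W$,
\begin{equation}
\label{wedge}
\xi_e\wedge\xi_f=\bigl(\xi_e(p)-\xi_e(q)\bigr)\,\delta_p\wedge\delta_q-\bigl(\xi_f(i)-\xi_f(j)\bigr)\,\delta_i\wedge\delta_j.
\end{equation}
It suffices to check this after restricting the functions to each triple $\tau\subset[m]$. We apply Lemma~\ref{torus} to $y$ and the three points of $\tau$. If $\tau$ contains neither $e$ nor $f$, it says that $\xi_e\wedge\xi_f=0$, and the right side vanishes as well. If $\tau=\{p,q,l\}$, it says that $\xi_e\wedge(\xi_f+\delta_l)=0$. On this triple $\delta_l=-\delta_p-\delta_q$ and $\delta_i\wedge\delta_j=0$, which gives \eqref{wedge}. The case $\tau\supset e$ is symmetric.

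We draw two consequences of \eqref{wedge}.

(a) \emph{If $e,f$ are disjoint, $\xi_e\in W_e$ and $\xi_f\in W_f$, then $\xi_e=0$ or $\xi_f=0$.} Indeed, the right side of \eqref{wedge} vanishes, and $W_e\cap W_f=0$.

(b) \emph{If $\xi_e\notin W_e$, then $\xi_e$ is a nonzero multiple of some $\delta_r$ with $r\notin e$, and $\xi_{rl}\in\delta_l+\Q\delta_r$ for all $l\notin e\cup\{r\}$.} Indeed, suppose that $\xi_e(p)\ne\xi_e(q)$ for a pair $f=\{p,q\}$ disjoint from $e$. The left side of \eqref{wedge} is decomposable, so the second term on the right is zero and $\xi_e\in W_f$. The function $\xi_e$ is nonconstant on the complement of $e$, which has at least three elements. So there are two such pairs $f$ with a common element $r$, and $\xi_e\in\Q\delta_r$. Now \eqref{wedge} for $f=\{r,l\}$ becomes $\delta_r\wedge\xi_{rl}=\delta_r\wedge\delta_l$, which proves (b).

Suppose first that $\xi_e\in W_e$ for all $e$. The pairs with $\xi_e\ne0$ meet each other by (a), and they cover $[m]$ by Lemma~\ref{sheet-relation}. So they are the pairs containing some $r$. Lemma~\ref{sheet-relation} for $l\ne r$ gives $\xi_{rl}=\delta_l$. For $r$ it then gives $\delta_r=\sum_{l\ne r}\delta_l=-\delta_r$, a contradiction.

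Hence there are $e$ and $r$ as in (b). We claim that $\xi_f\in\Q\delta_r$ for every $f\not\ni r$. By (b) applied to $f$, we have two possibilities to exclude.

The first is $0\ne\xi_f\in W_f$. If there is $l\notin e\cup f\cup\{r\}$, then $\xi_{rl}$ and $\xi_f$ contradict (a). Otherwise $e$ and $f$ are disjoint, and \eqref{wedge} gives $\delta_r\wedge\xi_f=0$, which is false.

The second is that $\xi_f$ is a nonzero multiple of $\delta_{r'}$, with $r'\notin f\cup\{r\}$. The complements of $e\cup\{r,r'\}$ and of $f\cup\{r,r'\}$ are nonempty. They cannot be the same single element, since $e\ne f$. Choose distinct $l$ and $l'$ in them. By (b), $\xi_{rl}$ and $\xi_{r'l'}$ contradict (a). This proves the claim.

Write $\xi_f=-w_a(f)\delta_r$ for $f\not\ni r$. Each $w_a(f)$ is an integer, because for a triple $\{r,p,q\}\not\supset f$ it is a difference of two coordinates of $\langle yrpq\rangle$ on the spherical class \eqref{xi}. Lemma~\ref{sheet-relation} for $l\ne r$ gives
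$$
\xi_{rl}=\delta_l+\sum_{f\ni l,\ f\not\ni r}w_a(f)\,\delta_r.
$$
For $r$ it then gives $\delta_r=\bigl(2\sum_fw_a(f)-1\bigr)\delta_r$. So the sum of the $w_a(f)$ is $1$.
\end{proof}

The last formulas show that $r$ is determined by $a$. We call it the \emph{center} of $a$. We now compare different sheets that have the same center.

\begin{lem}
\label{even-rational}
If $M$ is a rational homology sphere of even dimension $d\ge 4$, then no points can be added to $m\ge 5$ points on $M$.
\end{lem}

\begin{proof}
Assume that a section exists. Let $A_1$ be the set of sheets with center $1$. It is nonempty by symmetry, and it is invariant under the group $\Sigma_{m-1}$ of permutations of $\{2,\ldots,m\}$.

For a pair $f\subset\{2,\ldots,m\}$, lift $t_f$ to the configuration space of the old points together with all the points $y_a$, $a\in A_1$. Using \eqref{relations} and Lemma~\ref{center}, we can write the class of the lift uniquely as
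$$
T_f=t_f-\sum_{a\in A_1}w_a(f)\,t_{a1}-\sum_{\{a,b\}\subset A_1}w_{ab}(f)\,t_{ab}.
$$
By uniqueness, $w_{\sigma a}(\sigma f)=w_a(f)$ and $w_{\sigma a,\sigma b}(\sigma f)=w_{ab}(f)$ for $\sigma\in\Sigma_{m-1}$. For distinct $a,b,c\in A_1$ we have
\begin{align*}
\langle 12ab\rangle(T_f)&=-\bigl(w_{ab}(f),\,w_a(f),\,w_b(f)\bigr),\\
\langle 2abc\rangle(T_f)&=-\bigl(w_{bc}(f),\,w_{ac}(f),\,w_{ab}(f)\bigr).
\end{align*}
In particular the $w_{ab}(f)$ are integers. Given disjoint pairs $f_1,\ldots,f_s$, regard $w_a$ and $w_{ab}$ as points of $\Z^s$, by evaluating them on these pairs. Lemma~\ref{torus} says that
\begin{equation}
\label{collinear}
w_a,w_b,w_{ab}\ \text{ are collinear},\qquad w_{ab},w_{bc},w_{ac}\ \text{ are collinear}.
\end{equation}
Fix $a\in A_1$.

Let $m=5$ or $6$. Take disjoint pairs $f_1,f_2$, an involution $\sigma\in\Sigma_{m-1}$ exchanging them, and $b=\sigma a$. Suppose that $w_a=(\lambda,\mu)$ with $\lambda\ne\mu$. Then $w_b=(\mu,\lambda)$, so $b\ne a$, and $w_{ab}$ has equal coordinates. By \eqref{collinear} these coordinates equal $(\lambda+\mu)/2$. Thus $w_a(f_1)\equiv w_a(f_2)\pmod 2$ in all cases.

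For $m=5$, the six pairs split into three couples of disjoint pairs. For $m=6$, any two of the ten pairs are joined by a chain in which consecutive pairs are disjoint. In both cases $\sum_fw_a(f)$ is even, contrary to Lemma~\ref{center}.

Let $m\ge 7$. Take disjoint pairs $f_1,f_2,f_3$ and an element $\sigma\in\Sigma_{m-1}$ of order $3$ permuting them cyclically. Put $b=\sigma a$ and $c=\sigma^2a$. The element $\sigma$ acts on $\R^3$ as a rotation about the diagonal line. Suppose that $w_a$ is off this line. Then $w_a,w_b,w_c$ are the vertices of an equilateral triangle, and by \eqref{collinear} the point $w_{ab}$ lies on the line through one of its sides. So $w_{ab}$ is also off the diagonal, and its orbit $w_{ab},w_{bc},w_{ac}$ is not collinear. This contradicts \eqref{collinear}.

Hence $w_a$ takes equal values on disjoint pairs, and so it is constant. But then $\sum_fw_a(f)$ is divisible by $\binom{m-1}{2}$, again contrary to Lemma~\ref{center}.
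\end{proof}

\section{Proof of Theorem~\ref{general}}
\label{general-sec}

The conditions are sufficient by Lemma~\ref{field}. Conversely, suppose that a section exists.

If $M$ is a rational homology sphere of even dimension, then $m\ge d+1\ge5$, and Lemma~\ref{even-rational} gives a contradiction. If it is a rational homology sphere of odd dimension, then $\chi(M)=0$, and $m\mid k$ by Lemma~\ref{odd-rational}.

In all other cases Lemma~\ref{square} applies. Since $k>0$ and $m\ge\chi(M)$, the equality $k=a(m-\chi(M))$ forces $a>0$. Then $\chi(M)a(a+1)=0$ gives $\chi(M)=0$, and so $k=am$. \qed

\section{Three points and the Hopf invariant}
\label{three-sec}

Let $d$ be even. As in~\cite{kl2012}, we consider the subspace $V\subset F_3(S^d)$ of regular triangles inscribed in great circles. It is the Stiefel manifold of orthonormal $2$-frames in $\R^{d+1}$, and $x_1:V\to S^d$ is the unit tangent bundle. So $H^d(V;\Z)=\Z_2$ is generated by $x_1^*\alpha$. Over the local ring $\Z_{(3)}$, the space $V$ has the cohomology of $S^{2d-1}$.

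Let $q:V\to V/\Z_3$ be the quotient by cyclic permutations. We write $w$ for a generator of $H^2(B\Z_3;\Z)$ and for its pullbacks. The next lemma refines the argument of~\cite[Sections~6 and~7]{kl2012}. The change is that we map the cone of the covering $q$ itself to the Thom space.

\begin{lem}
\label{hopf}
Let $h:V/\Z_3\to S^d$ be a map such that $h\circ q$ is homotopic to $x_1$. Then $h^*\alpha=\pm w^{d/2}\ne0$ in $H^d(V/\Z_3;\Z_{(3)})$, and $d=2$ or $d=6$.
\end{lem}

\begin{proof}
All groups are localized at $3$. Put $r=d/2$. Let $C$ and $X$ be the mapping cones of $q$ and of $h\circ q$. Let $g:C\to X$ be the map equal to $h$ on $V/\Z_3$ and to the identity on the cone.

The space $X$ is equivalent to the Thom space of $TS^d$. Its Thom class $x$ restricts to $\pm 2\alpha$ on $S^d$, and $x^2=2z$ for a generator $z$ of $H^{2d}(X)$.

Consider the spectral sequence of the fibration of pairs $(V/\Z_3,V)\to(B\Z_3,\mathrm{pt})$, with fiber $V$. It shows that $\widetilde H^j(B\Z_3)\to\widetilde H^j(C)$ is bijective for $j\le 2d$. Since $\dim C=2d$, the nonzero reduced groups of $C$ are cyclic of order $3$, generated by $w,w^2,\ldots,w^d$.

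The top cohomology of the suspension of $V$ maps onto both $H^{2d}(X)$ and $H^{2d}(C)$, so $g^*z\ne0$. Hence $(g^*x)^2=2g^*z\ne0$, and $g^*x=\pm w^r$. The restriction $H^d(C)\to H^d(V/\Z_3)$ is bijective, and the first assertion follows.

Now we pass to complex $K$-theory. Let $L$ be the line bundle on $C$ pulled back from $B\Z_3$, with $c_1(L)=w$. The Atiyah--Hirzebruch spectral sequence of $C$ collapses, and its graded pieces are generated by the classes $(L-1)^j$, $1\le j\le d$. So $\widetilde K(C)$ has order $3^d$ and is a quotient of $I/I^{d+1}$, where $I$ is the augmentation ideal of the representation ring of $\Z_3$.

Let $\zeta$ be a primitive cube root of unity and $\pi=\zeta-1$. Evaluation of characters identifies $I$ with the ideal $(\pi)\subset\Z[\zeta]$. Comparing orders, we obtain
$$
\widetilde K(C)\cong(\pi)/(\pi^{d+1}),
$$
with $(\pi^j)$ corresponding to filtration $2j$. The Adams operation $\psi^4$ (see~\cite{adams1962}) is the identity on this group, because $L^4=L$.

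The bundle $TS^d$ is stably trivial, so the double suspension of $X$ is equivalent to $S^{d+2}\vee S^{2d+2}$. The first sphere provides a class $U\in\widetilde K(X)$ with leading term $x$ and with $\psi^4U=4^rU$. Since $g^*x\ne0$, the class $g^*U$ has $\pi$-adic valuation exactly $r$. It is annihilated by $4^r-1$.

Let $3^\nu$ be the largest power of $3$ dividing $r$. Then $4^r-1$ has $3$-adic valuation $1+\nu$, and hence $\pi$-adic valuation $2+2\nu$. Therefore $r+2+2\nu\ge 2r+1$, that is, $r\le1+2\nu$. The only solutions are $r=1$ and $r=3$.
\end{proof}

\begin{lem}
\label{three}
Let $d\ge4$ be even, and suppose that $k$ points can be added to three points on $S^d$. Then $3\mid k$, or $d=6$ and $k\equiv2\pmod3$.
\end{lem}

\begin{proof}
Modulo $3$, the number $k$ equals the number of sheets fixed by $\Z_3$. Such a sheet gives a map $y:V/\Z_3\to S^d$. It avoids $x_1$, so Lemma~\ref{hopf} applies to $-y$. Hence there are no fixed sheets unless $d=6$.

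If $d=6$, then $y^*\alpha=\pm w^3\ne0$ after localization at $3$. Lemma~\ref{three-maps} then shows that there are at most two fixed sheets. If there were exactly one, it would be fixed by all of $\Sigma_3$. But a transposition acts on the cohomology of $V/\Z_3$ by $w\mapsto-w$, so it does not fix $w^3$. Thus the number of fixed sheets is $0$ or $2$.
\end{proof}

\section{Four points}
\label{four-sec}

Let $d\ge 4$ be even. Denote by $N_r$ the space of orthonormal frames $(u,v,n)$ in $\R^{d+1}$, modulo the group $\Z_r$ that rotates $(u,v)$ in its plane. We regard $n$ as a map $N_r\to S^d$, and we use integral cohomology.

\begin{lem}
\label{order}
If $j\,n^*\alpha=0$ in $H^d(N_r)$, then $2r\mid j$.
\end{lem}

\begin{proof}
The fiber of $n$ is $V'/\Z_r$, where $V'$ is the manifold of orthonormal $2$-frames $(u,v)$ in $\R^d$. The hypothesis means that some class $c\in H^{d-1}(V'/\Z_r)$ transgresses to $j\alpha$.

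The bundle $u:V'\to S^{d-1}$ has the section $u\mapsto(u,iu)$, where $\R^d=\mathbb C^{d/2}$. So $H^{d-1}(V')\cong\Z$ is generated by the pullback $\iota$ of a generator of $H^{d-1}(S^{d-1})$. In the fibration $N_1\to S^d$, the class $\iota$ transgresses to the Euler class $\pm2\alpha$. If $c$ pulls back to $l\iota$, then $j=\pm2l$ by naturality.

The image of the section is $\Z_r$-invariant. On it, the map to $V'/\Z_r$ factors through the covering $S^{d-1}\to S^{d-1}/\Z_r$, which has degree $r$. Hence $r\mid l$.
\end{proof}

\begin{lem}
\label{four}
If $k$ points can be added to four points on $S^d$, then $\Sigma_4$ acts freely on the set of sheets. In particular $24\mid k$.
\end{lem}

\begin{proof}
It suffices to show that none of $(12)$, $(123)$ and $(12)(34)$ fixes a sheet.

Suppose that $(12)$ fixes a sheet. On the configurations $(u,-u,n,-n)$ this sheet gives a map $N_2\to S^d$ that avoids $n$ and $-n$. By Lemma~\ref{three-maps}, $2n^*\alpha=0$ on $N_2$, contrary to Lemma~\ref{order}.

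Suppose that $(123)$ fixes a sheet $a$. Then it also fixes the sheet $(12)a$, which differs from $a$ by the previous case. Consider the configurations in which $x_4=n$ and $x_1=u,x_2,x_3$ form a regular triangle in the plane of $(u,v)$. The two sheets give maps $N_3\to S^d$ that avoid $n$ and each other. So $2n^*\alpha=0$ on $N_3$, again contrary to Lemma~\ref{order}.

Finally, suppose that $(12)(34)$ fixes a sheet. Let $\lambda,\mu,\nu$ be nonnegative numbers with $\lambda^2+\mu^2+\nu^2=1$, at most one of which is zero. Consider the configurations
\begin{align*}
x_1&=\lambda u+\mu v+\nu n, & x_2&=-\lambda u-\mu v+\nu n,\\
x_3&=\lambda u-\mu v-\nu n, & x_4&=-\lambda u+\mu v-\nu n.
\end{align*}
Replacing $(u,v)$ by $(-u,-v)$ has the effect of $(12)(34)$. So the sheet gives a map $N_2\to S^d$ for each $(\lambda,\mu,\nu)$, and all these maps are homotopic. Let $\beta\in H^d(N_2)$ be the pullback of $\alpha$. Let $\varphi$ be the self-map $(u,v,n)\mapsto(v,-u,-n)$ of $N_2$.

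For $\nu=0$ the map depends only on $\pm(u,v)$. On such pairs $\varphi$ acts as a rotation in their plane, which is homotopic to the identity. Hence $\varphi^*\beta=\beta$.

For $\lambda=0$ the map depends only on $(\pm v,n)$, so it factors through a map $y$ defined on the projective tangent bundle of $S^d$. The fiber $\R P^{d-1}$ has no cohomology in degree $d$, so $y^*\alpha=j\,n^*\alpha$ for some integer $j$. On the unit tangent bundle, $y$ is homotopic to $-x_1$ and hence to $-n$. There $n^*\alpha$ generates a group of order $2$, so $j$ is odd.

Thus $\beta=j\,n^*\alpha$, and $\varphi^*\beta=-\beta$ because the antipodal map has degree $-1$. Combining the two computations, we get $2j\,n^*\alpha=0$ on $N_2$ with $j$ odd. This contradicts Lemma~\ref{order}.
\end{proof}

\section{Proofs of Theorems~\ref{odd-spheres} and~\ref{even-spheres}}
\label{spheres-sec}

Let $d$ be odd. Sections with $m\mid k$ exist by Lemma~\ref{field}. For the converse, regard $S^d$ as the unit sphere of a complex vector space, and let $\zeta$ be a primitive $m$-th root of unity. On the regular polygons $(x,\zeta x,\ldots,\zeta^{m-1}x)$, each sheet gives a map $S^d\to S^d$ without fixed points. Such a map has degree $1$. If a subgroup of order $r$ in $\Z_m$ fixes the sheet, then the map factors through $S^d/\Z_r$, and $r$ divides its degree. So $\Z_m$ acts freely on the sheets, and $m\mid k$. This proves Theorem~\ref{odd-spheres}.

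Let $d$ be even. The listed sections exist by Lemma~\ref{sphere-sections}. Suppose that $m=1$ and $k\ge2$, or that $m=2$. Restricting to the configurations $(x)$ or $(x,-x)$ respectively, we get three self-maps of $S^d$, no two of which coincide anywhere. One of them is the identity, which is impossible by Lemma~\ref{three-maps}. The cases $m=3$, $m=4$ and $m\ge5$ are Lemmas~\ref{three}, \ref{four} and~\ref{even-rational}. This proves Theorem~\ref{even-spheres}. \qed

\section{Remarks about the remaining cases}
\label{remarks-sec}

Theorem~\ref{general} leaves finitely many values of $m$ for each orientable manifold, and for them the answer can depend on special structures. The cross product on $S^6$ is one example. Another is $\mathbb CP^2$, where one can add to two points the line orthogonal to both. In that example $k=\chi-m$, which corresponds to the root $a=-1$ of the equation in Lemma~\ref{square}. We do not know whether this root can occur when $d+1\le m<\chi(M)$. If it cannot, then the hypothesis $m\ge\chi(M)$ can be dropped from Theorem~\ref{general}.

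We have not treated nonorientable manifolds. For them the diagonal class has twisted coefficients. The pullback of the orientation system to $E$ under $y$ need not come from $F_m(M)$, so the transfer leading to \eqref{quadratic} is not available in the same form.

\begin{thebibliography}{9}

\bibitem{adams1962}
J.~F.~Adams, \emph{Vector fields on spheres}, Ann. of Math. (2) \textbf{75} (1962), 603--632.

\bibitem{chen2021}
L.~Chen, \emph{Section problems for configuration spaces of surfaces}, J. Topol. Anal. \textbf{13} (2021).

\bibitem{cgl2020}
L.~Chen, N.~Gadish and J.~Lanier, \emph{Adding a point to configurations in closed balls}, Proc. Amer. Math. Soc. \textbf{148} (2020).

\bibitem{cs2020}
L.~Chen and N.~Salter, \emph{Section problems for configurations of points on the Riemann sphere}, Algebr. Geom. Topol. \textbf{20} (2020); arXiv:1807.10171.

\bibitem{fn1962}
E.~Fadell and L.~Neuwirth, \emph{Configuration spaces}, Math. Scand. \textbf{10} (1962), 111--118.

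\bibitem{gg2005}
D.~L.~Gon\c{c}alves and J.~Guaschi, \emph{The braid group $B_{n,m}(S^2)$ and a generalisation of the Fadell--Neuwirth short exact sequence}, J. Knot Theory Ramifications \textbf{14} (2005), 375--403.

\bibitem{kl2012}
R.~Karasev and P.~Landweber, \emph{Estimating the higher symmetric topological complexity of spheres}, Algebr. Geom. Topol. \textbf{12} (2012); arXiv:1106.1549.

\bibitem{ms1974}
J.~W.~Milnor and J.~D.~Stasheff, \emph{Characteristic Classes}, Annals of Mathematics Studies 76, Princeton University Press, 1974.

\end{thebibliography}

\end{document}
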